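\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HS}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Stochastic third grade fluids: an elementary proof]
{Ergodic invariant measures for stochastic third grade fluid equations in $2D$ and $3D$ bounded domains: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

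\begin{document}

\begin{abstract}
We give a short proof of the theorems of Tahraoui and Cipriano on the well-posedness and the ergodic invariant measures of a class of third grade fluid equations with multiplicative noise, in a bounded domain of $\R^d$, $d=2,3$. First, we compare the Galerkin approximations with a finite-dimensional It\^o process that relaxes towards their weak limit. This shows that they converge strongly on the given probability space. Then a backward difference in time gives uniqueness. Finally, the Markov and Feller properties are read off from the convergence, and one energy estimate yields an ergodic invariant measure. The proof uses no martingale solutions, no Minty argument and no infinite-dimensional It\^o formula. It also covers a wider range of material moduli.
\end{abstract}

\maketitle

{\footnotesize\textbf{MSC:} 35Q35, 37L40, 60H15, 60J25, 76A05.}

\section{Introduction}

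This paper deals with the long-time statistics of a randomly forced non-Newtonian fluid confined to a bounded region of the plane or of space. Its statistical equilibria are the invariant measures of a Markov semigroup. Most of the work in constructing them goes into showing that this semigroup exists.

Let us recall the model. For an incompressible fluid of third grade with velocity $y$, the thermodynamic analysis of Fosdick and Rajagopal \cite{FR} reduces the stress to
\[
-pI+\nu A_1+\alpha_1A_2+\alpha_2A_1^2+\beta|A_1|^2A_1,\qquad |\alpha_1+\alpha_2|\le\sqrt{24\nu\beta},
\]
where $A_1=A(y):=\nabla y+\nabla y^T$ and $A_2$ are the first two Rivlin--Ericksen tensors. We consider the class $\alpha_1=0$, $\alpha_2=\alpha$, in which the extra stress is $\Sigma(A(y))$ with
\[
\Sigma(a)=\nu a+\alpha a^2+\beta|a|^2a .
\]

Without noise, Hamza and Paicu \cite{HP} proved global well-posedness in $L^2(\R^3)$, using the monotonicity of the viscous operator for $\alpha^2<2\nu\beta$. For bounded domains and Lipschitz multiplicative noise, Tahraoui and Cipriano \cite{TC} obtained a unique probabilistically strong solution and an ergodic invariant measure with a finite fourth moment in $W^{1,4}$. Their construction goes through tightness, the Jakubowski--Skorokhod representation, Minty's argument and a Yamada--Watanabe theorem. More general domains, with additive or linear noise, are treated in \cite{KC,K}.

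The shortest route to these results that we know of is the method of local monotonicity of Menaldi and Sritharan \cite{MS} and Liu and R\"ockner \cite{LR}. The general theorem of \cite{LR} applies to this equation, and the same scheme is carried out for a shear-thickening fluid in \cite{Bu}. It avoids the change of probability space and proceeds as follows. One extracts weak limits of the Galerkin solutions, of their drifts and of their diffusion coefficients. One applies to the limit equation the It\^o formula in a Gelfand triple, a substantial theorem of Pardoux and of Krylov and Rozovskii (see \cite{KR} and \cite[Theorem 4.2.5]{PR}). One then identifies the nonlinear terms by Minty's argument. The Markov property needs a further proof.

Our aim is to replace these steps by one computation in $\R^n$. We take a single weak limit, the limit $y$ of the Galerkin solutions $y_n$, and we need no equation for it. We compare $y_n$ with a finite-dimensional process $v$ which solves, up to small errors,
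\begin{equation}\label{idea}
dv=\lambda(y-v)\,dt+G(y)\,d\W ,
\end{equation}
where $G$ is the noise coefficient. For large $\lambda$ the process $v$ is close to $y$. Its drift is large, but it enters $d\|y_n-v\|^2$ only through $-2\lambda(y-v,y_n-v)$, whose weak limit $-2\lambda\|y-v\|^2$ has the good sign. The cubic viscosity then forces $y_n\to y$ strongly, so there is nothing to identify. The same statement gives the continuity of the paths and the Markov and Feller properties. Apart from basic functional analysis and the It\^o isometry, we quote only the inequalities of Sobolev and Korn, the theory of It\^o equations in $\R^n$, and the textbook facts on invariant measures stated in Section~\ref{S5}.

Several ingredients are borrowed. Without noise, \eqref{idea} is the time regularization used for parabolic problems by Lions \cite{Li} and Landes \cite{La}. Comparison with It\^o test processes is familiar from stochastic variational inequalities \cite{BR}. The exponential weight that absorbs the convection appears in \cite{Br,MS,LR,TC}. Strong convergence of Galerkin schemes is proved for other fluid models in \cite{Br,Y}. Breckner \cite{Br} compares $y_n$ with the orthogonal projection of $y$, which requires these projections to converge in the energy space. We do not have this in $W^{1,4}$, and \eqref{idea} is our substitute. The uniqueness proof uses the easy half of the time discretization behind the formula of \cite{KR}. The passage from the semigroup to an ergodic measure is the classical one, as in \cite{TC}.

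The plan is the following. Section~\ref{S2} fixes the setting and proves the structural inequality on which everything rests. Section~\ref{S3} states the results. Existence and uniqueness are proved in Section~\ref{S4}, and Section~\ref{S5} treats invariant measures and ergodicity.

\section{Content of the study}\label{S2}

Let $D\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain and let $T>0$. We study
\begin{equation}\label{I}
\begin{cases}
dy=\big(F-\nabla p-(y\cdot\nabla)y+\dv\Sigma(A(y))\big)dt+G(t,y)\,d\W &\text{in } D\times(0,T),\\
\dv y=0&\text{in } D\times(0,T),\\
y=0&\text{on }\partial D\times(0,T),\\
y(0)=y_0&\text{in } D .
\end{cases}
\end{equation}
Since $\dv A(y)=\Delta y$, this is the system of \cite{TC}.

\subsection{Notations and functional setting}
For matrices we write $a:b=\tr(ab^T)$ and $|a|^2=a:a$. Let $H$ be the closure in $L^2(D)^d$ of the smooth, compactly supported, divergence-free fields, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. The norm of $L^p(D)$ is $\|\cdot\|_p$. Set
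\[
X=\{u\in W^{1,4}_0(D)^d:\ \dv u=0\},\qquad \|u\|_X=\|\nabla u\|_4 .
\]
This space is separable and reflexive, and it is densely and compactly embedded in $H$. Thus $X\subset H\subset X'$, and the duality $\langle\cdot,\cdot\rangle$ extends $(\cdot,\cdot)$. The inequalities of Sobolev (note that $4>d$) and Korn read
\begin{equation}\label{SK}
\|u\|_\infty\le C\|u\|_X,\qquad \|u\|_X\le C_K\|A(u)\|_4\qquad (u\in X).
\end{equation}
Convection and viscosity are gathered in the operator $N:X\to X'$,
\[
\langle N(u),\phi\rangle=\int_D\big(u\otimes u-\Sigma(A(u))\big):\nabla\phi\,dx .
\]
By H\"older's inequality, $N$ is a continuous polynomial map of degree three. Hence it is Lipschitz on bounded sets, and
\begin{equation}\label{growth}
\|N(u)\|_{X'}\le C(1+\|u\|_X^3).
\end{equation}

\subsection{The stochastic setting}
We fix a probability space $(\Omega,\F,P)$ with a filtration $(\F_t)_{t\ge0}$ satisfying the usual conditions. It carries a cylindrical $(\F_t)$-Wiener process $\W=\sum_j\eta_jW_j$, where $(\eta_j)$ is an orthonormal basis of a Hilbert space $\mathbb H$. Let $\HS$ be the space of Hilbert--Schmidt operators from $\mathbb H$ to $H$. We put $\Omega_T=\Omega\times(0,T)$, and $L^p(\Omega_T;E)$ always denotes a space of \emph{predictable} $E$-valued processes.

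The coefficient $G:[0,T]\times H\to\HS$ is Borel and satisfies
\begin{equation}\label{noise}
\|G(t,u)-G(t,v)\|_\HS^2\le L\|u-v\|^2,\qquad \int_0^T\|G(t,0)\|_\HS^2\,dt<\infty .
\end{equation}
We often omit the variable $t$. The noise of \cite{TC} is the case where $G(t,u)\eta_j$ is the projection onto $H$ of $\sigma_j(t,u(\cdot))$, with $\sigma_j(t,0)=0$ and $\sum_j|\sigma_j(t,a)-\sigma_j(t,b)|^2\le L|a-b|^2$. The projection is invisible to test functions in $X$.

\subsection{Assumptions}
Throughout the paper we assume \eqref{noise} and
\begin{gather}
\beta>0,\qquad \nu_0:=\nu-\Big(\frac12-\frac1d\Big)\frac{\alpha^2}{\beta}>0,\label{moduli}\\
y_0\in L^2(\Omega,\F_0;H),\qquad F\in L^{4/3}(0,T;X').\label{data}
\end{gather}

\begin{remark}
Condition \eqref{moduli} allows every $\nu>0$ and $\alpha\in\R$ when $d=2$, and it means $\alpha^2<6\nu\beta$ when $d=3$. In \cite{TC} the restriction on the moduli is first displayed with non-strict inequalities, but the results are proved under the standing condition $\alpha^2/(2\nu\beta)\in(0,1)$, and for $y_0\in L^q(\Omega;H)$ with $q>2$. Our assumptions include this range and both of its endpoints. The degenerate case $\nu=0$ is treated neither there nor here.
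\end{remark}

\begin{lemma}\label{mono}
Let $\kappa=\beta/(4C_K^4)$ and $\rho(v)=L+\|v\|_\infty^2/(2\nu_0)$. For all $u,v\in X$ and $t\in[0,T]$,
\begin{equation}\label{key}
2\langle N(u)-N(v),u-v\rangle+\|G(t,u)-G(t,v)\|_\HS^2-\rho(v)\|u-v\|^2\le-\kappa\|u-v\|_X^4 .
\end{equation}
\end{lemma}

\begin{proof}
Let $a,b$ be symmetric traceless matrices, and put $s=a+b$, $q=a-b$. Expanding gives
\[
(\Sigma(a)-\Sigma(b)):q=\nu|q|^2+\alpha\,s:q^2+\tfrac\beta4\big(|s|^2+|q|^2\big)|q|^2+\tfrac\beta2(s:q)^2 .
\]
The eigenvalues of $q$ are at most three numbers with sum zero, so $\tr q^4=\frac12|q|^4$. Therefore $\big|q^2-\frac1d|q|^2I\big|^2=(\frac12-\frac1d)|q|^4$. As $s:I=0$, we get
\[
|\alpha\,s:q^2|\le|\alpha|\big(\tfrac12-\tfrac1d\big)^{1/2}|s||q|^2\le\tfrac\beta4|s|^2|q|^2+(\nu-\nu_0)|q|^2 ,
\]
and so $(\Sigma(a)-\Sigma(b)):q\ge\nu_0|q|^2+\frac\beta4|q|^4$. Take $a=A(u)$, $b=A(v)$ and $w=u-v$. Since $\Sigma(a)-\Sigma(b)$ is symmetric and $\|A(w)\|_2^2=2\|\nabla w\|_2^2$, Korn's inequality yields
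\[
2\int_D\big(\Sigma(A(u))-\Sigma(A(v))\big):\nabla w\,dx\ge2\nu_0\|\nabla w\|_2^2+\kappa\|w\|_X^4 .
\]
Next, $u\otimes u-v\otimes v=w\otimes u+v\otimes w$, and $\int_D(w\otimes u):\nabla w=\frac12\int_Du\cdot\nabla|w|^2=0$. Hence
\[
2\int_D(u\otimes u-v\otimes v):\nabla w\,dx\le2\|v\|_\infty\|w\|\,\|\nabla w\|_2\le2\nu_0\|\nabla w\|_2^2+\frac{\|v\|_\infty^2}{2\nu_0}\|w\|^2 .
\]
The last two inequalities and \eqref{noise} give \eqref{key}.
\end{proof}

\begin{cor}\label{coer}
There is a constant $C$ such that, with $\gamma(t)=C\big(1+\|F(t)\|_{X'}^{4/3}+\|G(t,0)\|_\HS^2\big)$,
\[
2\langle F(t)+N(u),u\rangle+\|G(t,u)\|_\HS^2+\tfrac\kappa2\|u\|_X^4\le\gamma(t)\qquad(u\in X).
\]
\end{cor}

\begin{proof}
By \eqref{key} with $v=0$ and by \eqref{noise}, the left-hand side is at most
\[
2\|F(t)\|_{X'}\|u\|_X+3L\|u\|^2+2\|G(t,0)\|_\HS^2-\tfrac\kappa2\|u\|_X^4 .
\]
Young's inequality concludes.
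\end{proof}

\section{Main results}\label{S3}

\begin{definition}\label{def}
A \emph{strong solution} of \eqref{I} is a predictable $H$-valued process $y$ which belongs to $L^4(\Omega_T;X)$ and satisfies, almost surely and for all $t\in[0,T]$,
\begin{equation}\label{eq}
y(t)=y_0+\int_0^t\big(F+N(y)\big)ds+\int_0^tG(s,y)\,d\W\quad\text{in }X'.
\end{equation}
\end{definition}

\begin{theorem}\label{T1}
System \eqref{I} has a strong solution, which is unique up to indistinguishability. Its paths are continuous in $H$, it satisfies $\E\sup_{t\le T}\|y(t)\|^2<\infty$, and
\begin{equation}\label{energy}
\frac\kappa2\,\E\int_0^T\|y\|_X^4\,dt\le\E\|y_0\|^2+\int_0^T\gamma\,dt .
\end{equation}
\end{theorem}

\begin{remark}
The definition in \cite{TC} also asks for paths in $C([0,T];X')\cap L^\infty(0,T;H)$ and for a square integrable $L^\infty(0,T;H)$-norm. Theorem~\ref{T1} provides both, so it gives existence and uniqueness in that sense too.
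\end{remark}

Suppose now that $F\in X'$ and $G$ do not depend on time, so that $\gamma$ is a constant. By uniqueness, the solution $y(t;x)$ starting from $x\in H$ is defined for all $t\ge0$. For bounded Borel $\varphi:H\to\R$ we set
\[
P_t\varphi(x)=\E\,\varphi(y(t;x)).
\]
A Borel probability measure $\mu$ on $H$ is \emph{invariant} if $\int P_t\varphi\,d\mu=\int\varphi\,d\mu$ for all such $\varphi$ and all $t\geq0$. It is \emph{ergodic} if, in addition, $\frac1T\int_0^TP_t\varphi\,dt\to\int\varphi\,d\mu$ in $L^2(\mu)$ as $T\to\infty$, for every $\varphi\in L^2(\mu)$.

\begin{theorem}\label{T2}
If $F$ and $G$ do not depend on time, then $(P_t)_{t\ge0}$ is a stochastically continuous Feller Markov semigroup on $H$, and it has an invariant probability measure.
\end{theorem}

\begin{theorem}\label{T3}
In the setting of Theorem~\ref{T2}, there is an ergodic invariant measure. Every invariant probability measure $\mu$ is concentrated on $X$ and satisfies
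$\int_H\|x\|_X^4\,\mu(dx)\le2\gamma/\kappa$.
\end{theorem}

These statements contain Theorems 3.1, 3.2 and 3.3 of \cite{TC}. The first is proved in Section~\ref{S4} and the other two in Section~\ref{S5}.

\section{Strong solution \& uniqueness}\label{S4}

\subsection{Faedo--Galerkin approximation}
Let $(e_i)\subset X$ be an orthonormal basis of $H$ whose linear span is dense in $X$; the Gram--Schmidt process provides one. Let $H_n=\operatorname{span}(e_1,\dots,e_n)$, and let $\Pi_n\xi=\sum_{i\le n}\langle\xi,e_i\rangle e_i$ for $\xi\in X'$. We also write $\Pi_n$ for the orthogonal projection of $\HS$ onto $\HS_n=\operatorname{span}(e_i\otimes\eta_j:\ i,j\le n)$.

Take any sequence $x_n\to y_0$ in $L^2(\Omega,\F_0;H)$. The choice $x_n=y_0$ suffices for existence, and the extra freedom serves in Section~\ref{S5}. Consider
\begin{equation}\label{gal}
dy_n=\Pi_n\big(F+N(y_n)\big)dt+\Pi_nG(t,y_n)\,d\W,\qquad y_n(0)=\Pi_nx_n .
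\end{equation}
This is an It\^o equation in $H_n\simeq\R^n$ driven by $W_1,\dots,W_n$. Its coefficients are locally Lipschitz in the state, uniformly in time. At the origin, the drift is integrable and the diffusion is square integrable in time. Corollary~\ref{coer} is the usual condition against explosion. Therefore \eqref{gal} has a unique continuous adapted solution on $[0,T]$, see \cite[Theorem 3.1.1]{PR}.

\begin{lemma}\label{bounds}
For $t\le T$,
\begin{equation}\label{en}
\E\|y_n(t)\|^2+\frac\kappa2\,\E\int_0^t\|y_n\|_X^4\,ds\le\E\|x_n\|^2+\int_0^t\gamma\,ds .
\end{equation}
Moreover, $\sup_n\E\sup_{t\le T}\|y_n(t)\|^2<\infty$.
\end{lemma}

\begin{proof}
It\^o's formula in $H_n$ and Corollary~\ref{coer} give
\[
\|y_n(t)\|^2+\frac\kappa2\int_0^t\|y_n\|_X^4\,ds\le\|x_n\|^2+\int_0^t\gamma\,ds+2\int_0^t\big(y_n,\Pi_nG(y_n)\,d\W\big).
\]
Localization and Fatou's lemma yield \eqref{en}. The last integral has expected quadratic variation at most $2\,\E\int_0^T\|y_n\|^2\big(L\|y_n\|^2+\|G(s,0)\|_\HS^2\big)ds$, which is bounded in $n$ by \eqref{en}. Doob's inequality gives the second claim.
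\end{proof}

\subsection{A comparison process}
The next lemma makes \eqref{idea} precise. The process $y$ in it need not solve any equation.

\begin{lemma}\label{comp}
Let $y\in L^4(\Omega_T;X)$ and $\eps>0$. There are an integer $k$ and an $H_k$-valued It\^o process $v$, with $dv=f\,dt+Z\,d\W$, $f\in L^4(\Omega_T;H_k)$ and $Z\in L^\infty(\Omega_T;\HS_k)$, such that each of the numbers
\[
\|v(0)-y_0\|_{L^2(\Omega;H)},\quad\|Z-G(y)\|_{L^2(\Omega_T;\HS)},\quad\|v-y\|_{L^4(\Omega_T;X)},\quad\E\int_0^T(f,v-y)^+dt
\]
is at most $\eps$.
\end{lemma}

\begin{proof}
By density, choose $k$, a bounded $\F_0$-measurable $m_0$ with values in $H_k$, and a bounded predictable step process $Z$ with values in $\HS_k$, within $\eps$ of $y_0$ and of $G(y)$ in the norms above. Then $m=m_0+\int_0^\cdot Z\,d\W$ belongs to $L^4(\Omega_T;X)$.

The operators $K_\lambda u(t)=\lambda\int_0^te^{-\lambda(t-s)}u(s)\,ds$ form an approximate identity in time. They have norm at most one on $L^4(\Omega_T;X)$ and tend strongly to the identity as $\lambda\to\infty$. Fix $\lambda$ with
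\[
\|(K_\lambda-I)(y-m)\|_{L^4(\Omega_T;X)}\le\eps/2 .
\]
Then, increasing $k$ if necessary, choose $z\in L^4(\Omega_T;H_k)$ so close to $y$ that
\[
\|z-y\|_{L^4(\Omega_T;X)}\le\eps/2,\qquad\frac\lambda4\,\E\int_0^T\|z-y\|^2dt\le\eps .
\]
Put $v=m+K_\lambda(z-m)$. Then $v(0)=m_0$, and $dv=f\,dt+Z\,d\W$ with $f=\lambda(z-v)$. The last two bounds of the lemma follow from
\[
v-y=K_\lambda(z-y)+(K_\lambda-I)(y-m),\qquad(f,v-y)=\lambda(z-v,v-y)\le\frac\lambda4\|z-y\|^2 .\qedhere
\]
\end{proof}

\subsection{Strong convergence and existence}

\begin{prop}\label{conv}
Every subsequence of $(y_n)$ has a further subsequence which converges in probability in $C([0,T];H)$ to a strong solution of \eqref{I}.
\end{prop}

\begin{proof}
By \eqref{en} we may assume that $w_n:=y_n-y\rightharpoonup0$ in $L^4(\Omega_T;X)$, for some $y$ in that space. By \eqref{growth}, the sequence $(N(y_n))$ is bounded in $L^{4/3}(\Omega_T;X')$. By \eqref{SK}, the process $r=\rho(y)$ belongs to $L^2(\Omega_T)$. Hence the weight
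\[
g(t)=\exp\Big(-\int_0^tr\,ds\Big)
\]
satisfies $0<g(T)\le g(t)\le1$ almost surely. Let $\eps\in(0,1)$, and take $k,v,f,Z$ from Lemma~\ref{comp}. Below, $C$ depends neither on $n$ nor on $\eps$.

\smallskip
\noindent\emph{Step 1: the comparison.}
For $n\ge k$, the process $y_n-v$ lives in $H_n$ and has diffusion coefficient $\Pi_n(G(y_n)-Z)$. It\^o's formula in $H_n$ gives
\[
g(t)\|y_n(t)-v(t)\|^2\le\|y_n(0)-v(0)\|^2+\int_0^tg\,I_n\,ds+M_n(t),
\]
where $M_n$ is a continuous local martingale starting from zero and
\[
I_n=2\langle F+N(y_n)-f,\,y_n-v\rangle+\|G(y_n)-Z\|_\HS^2-r\|y_n-v\|^2 .
\]
Write $y_n-v=w_n+(y-v)$ and expand the three terms:
\begin{align*}
\langle F+N(y_n)-f,y_n-v\rangle&=\langle N(y_n)-N(y),w_n\rangle+\langle F+N(y)-f,w_n\rangle\\
&\qquad+\langle F+N(y_n),y-v\rangle+(f,v-y),\\
\|G(y_n)-Z\|_\HS^2&=\|G(y_n)-G(y)\|_\HS^2+\big(2G(y_n)-G(y)-Z,\,G(y)-Z\big)_\HS,\\
-r\|y_n-v\|^2&\le-r\|w_n\|^2-2r(y-v,w_n).
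\end{align*}
Lemma~\ref{mono} applies to the first terms on the right. It gives $I_n\le-\kappa\|w_n\|_X^4+2\langle\ell,w_n\rangle+R_n$, where
\begin{align*}
\ell&=F+N(y)-f-r\,(y-v),\\
R_n&=2|\langle F+N(y_n),y-v\rangle|+2(f,v-y)^++\big|\big(2G(y_n)-G(y)-Z,\,G(y)-Z\big)_\HS\big| .
\end{align*}
The process $\ell$ belongs to $L^{4/3}(\Omega_T;X')$ and \emph{does not depend on $n$}. H\"older's inequality and Lemma~\ref{comp} give $\E\int_0^TR_n\,dt\le C\eps$. Also, $\E\|y_n(0)-v(0)\|^2\le2\eps$ for large $n$. We localize $M_n$ and use Fatou's lemma. For large $n$ and every stopping time $\tau\le T$, this yields
\begin{equation}\label{star}
\E\big[g(\tau)\|y_n(\tau)-v(\tau)\|^2\big]+\kappa\,\E\int_0^\tau g\|w_n\|_X^4\,dt\le C\eps+2\,\E\int_0^\tau g\langle\ell,w_n\rangle\,dt .
\end{equation}

\smallskip
\noindent\emph{Step 2: strong convergence.}
Take $\tau=T$. The last term of \eqref{star} tends to zero because $w_n\rightharpoonup0$. Since $\eps$ is arbitrary,
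\begin{equation}\label{strong}
\E\int_0^Tg\,\|y_n-y\|_X^4\,dt\longrightarrow0 .
\end{equation}
By \eqref{strong} and H\"older's inequality, the last term of \eqref{star} now tends to zero uniformly in $\tau$. Given $\delta>0$, let $\tau$ be the first time at which $g\|y_n-v\|^2\ge\delta$, or $T$ if there is none. We find
\[
\limsup_{n\to\infty}P\Big(\sup_{t\le T}g(t)\|y_n(t)-v(t)\|^2\ge\delta\Big)\le C\eps/\delta .
\]
Here $v$ does not depend on $n$, the number $\eps$ is arbitrary, and $g\ge g(T)>0$. So $(y_n)$ is Cauchy in probability in $C([0,T];H)$. By \eqref{strong}, its limit is a continuous adapted representative of $y$, which we again call $y$.

\smallskip
\noindent\emph{Step 3: passage to the limit.}
As $g>0$, \eqref{strong} shows that $\|y_n-y\|_X\to0$ in measure on $\Omega_T$. The maps $N$ and $G$ are continuous, and the bounds above give uniform integrability. Hence $N(y_n)\to N(y)$ in $L^1(\Omega_T;X')$ and $\Pi_nG(y_n)\to G(y)$ in $L^2(\Omega_T;\HS)$. Test \eqref{gal} with $e_i$ and let $n\to\infty$. We obtain \eqref{eq} tested with $e_i$, almost surely for each $t$. Continuity in $t$ and the density of the span of $(e_i)$ in $X$ give \eqref{eq}.
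\end{proof}

\subsection{Pathwise uniqueness}

\begin{prop}\label{uniq}
Two strong solutions $y^1,y^2$ with the same data are indistinguishable.
\end{prop}

\begin{proof}
Put $w=y^1-y^2$, $\xi=N(y^1)-N(y^2)$, $\zeta=G(y^1)-G(y^2)$ and $r=\rho(y^2)$. Extend them by zero to negative times, and let $g(t)=\exp(-\int_0^tr\,ds)$. For $h>0$ denote the backward average of a process $u$ by $[u]_h(t)=\frac1h\int_{t-h}^tu\,ds$. Then
\[
w(t)=a+h[\xi]_h(t),\qquad\text{where }a=w(t-h)+\int_{t-h}^t\zeta\,d\W .
\]
For almost every $t$ we can test this identity with $w(t)\in X$. As $2(a,w(t))\le\|a\|^2+\|w(t)\|^2$,
\[
\|w(t)\|^2\le\|a\|^2+2h\langle[\xi]_h(t),w(t)\rangle .
\]
Multiply by the $\F_{(t-h)^+}$-measurable factor $g(t-h)$ and take expectations. By the It\^o isometry,
\[
\E\,g(t-h)\|w(t)\|^2\le\E\,g(t-h)\Big(\|w(t-h)\|^2+h\big[\|\zeta\|_\HS^2\big]_h(t)+2h\langle[\xi]_h(t),w(t)\rangle\Big).
\]
Integrate over $(0,T)$. The first term on the right contributes at most $\E\int_0^Tg\|w\|^2dt$, and $g(t-h)-g(t)=h[gr]_h(t)$. Dividing by $h$, we get
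\[
\E\int_0^T[gr]_h\|w\|^2\,dt\le\E\int_0^Tg(t-h)\Big(\big[\|\zeta\|_\HS^2\big]_h+2\langle[\xi]_h,w\rangle\Big)dt .
\]
As $h\to0$, the three averages converge in $L^2(\Omega_T)$, $L^1(\Omega_T)$ and $L^{4/3}(\Omega_T;X')$ respectively, and $g(\cdot-h)\to g$ boundedly. Since $w\in L^4(\Omega_T;X)$, we may pass to the limit. With Lemma~\ref{mono},
\[
0\le\E\int_0^Tg\big(2\langle\xi,w\rangle+\|\zeta\|_\HS^2-r\|w\|^2\big)dt\le-\kappa\,\E\int_0^Tg\|w\|_X^4\,dt .
\]
Thus $w=0$ almost everywhere. Its paths are continuous in $X'$, so they vanish almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Propositions~\ref{conv} and~\ref{uniq} give existence, path continuity and uniqueness. The two bounds follow from Lemma~\ref{bounds} by Fatou's lemma and weak lower semicontinuity.
\end{proof}

Since the limit in Proposition~\ref{conv} is unique, no subsequence is needed.

\begin{cor}\label{whole}
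Whenever $x_n\to y_0$ in $L^2(\Omega,\F_0;H)$, the solutions of \eqref{gal} converge in probability in $C([0,T];H)$ to the solution of \eqref{I}.
\end{cor}

\section{Invariant measures and ergodicity}\label{S5}

From now on $F$ and $G$ do not depend on time. We use two standard facts about a stochastically continuous Feller Markov semigroup on a separable Hilbert space, with transition probabilities $P_t(x,\cdot)$ and time averages $\mu_T^x=\frac1T\int_0^TP_t(x,\cdot)\,dt$.
\begin{itemize}
\item[(a)] If $(\mu^x_T)_{T\ge1}$ is tight for some $x$, there is an invariant probability measure. This is the Krylov--Bogoliubov theorem \cite[Theorem 3.1.1 and Corollary 3.1.2]{DZ}.
\item[(b)] The extreme points of the convex set of invariant probability measures are ergodic \cite[Theorem 3.2.4 and Proposition 3.2.7]{DZ}.
\end{itemize}

\begin{prop}\label{feller}
Let $\varphi\in C_b(H)$, $x\in H$ and $s,t\ge0$. Then $P_t\varphi\in C_b(H)$, and
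\begin{equation}\label{markov}
\E\big[\varphi(y(s+t;x))\,\big|\,\F_s\big]=(P_t\varphi)(y(s;x)).
\end{equation}
\end{prop}

\begin{proof}
Let $y_n(t;x)$ solve \eqref{gal} with initial value $\Pi_nx$, and put $P^n_t\varphi(x)=\E\,\varphi(y_n(t;x))$. Corollary~\ref{whole} gives
\begin{equation}\label{cc}
x_n\to x\text{ in }H\quad\Longrightarrow\quad P_t^n\varphi(x_n)\to P_t\varphi(x).
\end{equation}
Let $x_j\to x$. Applying \eqref{cc} to constant sequences, choose $n_1<n_2<\cdots$ such that $|P_t^{n_j}\varphi(x_j)-P_t\varphi(x_j)|\le1/j$. By \eqref{cc} again, $P_t^{n_j}\varphi(x_j)\to P_t\varphi(x)$. So $P_t\varphi$ is continuous.

The solutions of the autonomous finite-dimensional equation \eqref{gal} have the Markov property
\[
\E\big[\varphi(y_n(s+t;x))\,\big|\,\F_s\big]=(P^n_t\varphi)(y_n(s;x)).
\]
Pass to a subsequence along which $y_n(\cdot;x)\to y(\cdot;x)$ almost surely, uniformly on $[0,s+t]$. Then \eqref{cc} and bounded convergence give \eqref{markov}.
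\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For $\varphi\in C_b(H)$, the function $P_t\varphi(x)$ is continuous in $x$ by Proposition~\ref{feller}, and continuous in $t$ because the paths are. Hence it is jointly measurable, and \eqref{markov} gives $P_{s+t}\varphi=P_sP_t\varphi$. Both properties extend to bounded Borel $\varphi$ by the monotone class theorem. This proves the first assertion.

Let $\Phi(x)=\|x\|_X^4$ on $X$ and $\Phi=+\infty$ on $H\setminus X$. Its sublevel sets are compact in $H$, because $X$ is reflexive and compactly embedded. Estimate \eqref{energy} reads
\begin{equation}\label{avg}
\int_H\Phi\,d\mu_T^x\le\frac{2\gamma}{\kappa}+\frac{2\|x\|^2}{\kappa T}.
\end{equation}
By Chebyshev's inequality, $(\mu_T^x)_{T\ge1}$ is tight, and (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\mu$ be an invariant probability measure and let $R>0$. Invariance and \eqref{avg} give
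\[
\int_H(\Phi\wedge R)\,d\mu=\int_H\int_H(\Phi\wedge R)\,d\mu_T^x\,\mu(dx)\le\int_HR\wedge\Big(\frac{2\gamma}{\kappa}+\frac{2\|x\|^2}{\kappa T}\Big)\mu(dx).
\]
Let $T\to\infty$ by bounded convergence, and then $R\to\infty$ by monotone convergence. We obtain $\int_H\Phi\,d\mu\le2\gamma/\kappa$, and in particular $\mu(X)=1$.

The set of invariant probability measures is therefore tight. It is convex, nonempty by Theorem~\ref{T2}, and closed under weak convergence by the Feller property. By Prokhorov's theorem it is compact, so by the Krein--Milman theorem it has an extreme point. This measure is ergodic by (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} V. Barbu and M. R\"ockner, Stochastic variational inequalities and applications to the total variation flow perturbed by linear multiplicative noise, \emph{Arch. Ration. Mech. Anal.} 209 (2013), 797--834.

\bibitem{Br} H. Breckner, Galerkin approximation and the strong solution of the Navier--Stokes equation, \emph{J. Appl. Math. Stochastic Anal.} 13 (2000), 239--259.

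\bibitem{Bu} C. Bunting, Ergodicity for the two-dimensional stochastic Navier--Stokes equations with shear-thickening viscosity, arXiv:2610.40086.

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Ergodicity for Infinite Dimensional Systems}, Cambridge University Press, 1996.

\bibitem{FR} R. L. Fosdick and K. R. Rajagopal, Thermodynamics and stability of fluids of third grade, \emph{Proc. Roy. Soc. London Ser. A} 369 (1980), 351--377.

\bibitem{HP} M. Hamza and M. Paicu, Global existence and uniqueness result of a class of third-grade fluids equations, \emph{Nonlinearity} 20 (2007), 1095--1114.

\bibitem{K} K. Kinra, Large time behaviour for a class of 2D and 3D stochastic non-Newtonian fluids of differential types: attractors and invariant measures, arXiv:2601.15223.

\bibitem{KC} K. Kinra and F. Cipriano, Random dynamics and invariant measures for a class of non-Newtonian fluids of differential type on 2D and 3D Poincar\'e domains, arXiv:2506.04801.

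\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations, \emph{J. Soviet Math.} 16 (1981), 1233--1277.

\bibitem{La} R. Landes, On the existence of weak solutions for quasilinear parabolic initial-boundary value problems, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 89 (1981), 217--237.

\bibitem{Li} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{LR} W. Liu and M. R\"ockner, SPDE in Hilbert space with locally monotone coefficients, \emph{J. Funct. Anal.} 259 (2010), 2902--2922.

\bibitem{MS} J.-L. Menaldi and S. S. Sritharan, Stochastic 2-D Navier--Stokes equation, \emph{Appl. Math. Optim.} 46 (2002), 31--53.

\bibitem{PR} C. Pr\'ev\^ot and M. R\"ockner, \emph{A Concise Course on Stochastic Partial Differential Equations}, Lecture Notes in Mathematics 1905, Springer, 2007.

\bibitem{TC} Y. Tahraoui and F. Cipriano, Invariant measures for a class of stochastic third grade fluid equations in 2D and 3D bounded domains, arXiv:2401.04566.

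\bibitem{Y} N. Yoshida, Stochastic shear thickening fluids: strong convergence of the Galerkin approximation and the energy equality, arXiv:1009.2136.

\end{thebibliography}

\end{document}
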